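# Thick points of the Gaussian free field in dimension at least three: a general dimension formula and an exact Hausdorff measure test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that the γ-thick points of the Gaussian free field on $\mathbb R^\nu$, $\nu\ge3$, have Hausdorff dimension $\nu(1-\gamma)$. We strengthen this theorem in two ways. First, we give a dimension formula for the points whose sphere averages have any prescribed Borel property that is insensitive to rapidly decaying perturbations. Second, we give a necessary and sufficient integral test for the Hausdorff measures of thick-point sets. Consequences include a joint liminf–limsup spectrum, exact dimensions for steep points and for thick points along arbitrary sequences of radii, and the existence of critical thick points.

## 1. Introduction

Fix $\nu\ge3$ and put $\beta=(\nu-2)/2$. Let $\theta$ be the Gaussian free field on $\mathbb R^\nu$ with covariance $(I-\Delta)^{-1}$. As in [C1], let $\bar\theta_t(x)$ be its average over $\partial B(x,t)$, multiplied by a deterministic factor so that its variance is $G(t)=c_\nu K_\beta(t)/I_\beta(t)$. We use a jointly continuous version of
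$$X^x(s)=\bar\theta_{e^{-s}}(x)\big/\sqrt{G(e^{-s})},\qquad x\in\mathbb R^\nu,\ s\ge0 .$$
Throughout, $\dim$ denotes Hausdorff dimension, with $\dim\emptyset=0$.

### Known results

Following the planar work of Hu, Miller and Peres [HMP], Chen [C1] introduced
$$T^\gamma=\Big\{x:\limsup_{s\to\infty}X^x(s)/\sqrt{2\nu s}\ge\sqrt\gamma\Big\}.$$
The main theorem of [C1] states that almost surely $\dim T^\gamma=\nu(1-\gamma)$ for $0\le\gamma\le1$, and $T^\gamma=\emptyset$ for $\gamma>1$. It does not determine the Hausdorff measure in the critical dimension when $\gamma>0$, or whether $T^1$ is empty.

The same paper shows that there are no "perfect" thick points, at which $X^x(s)/\sqrt{2\nu s}\to\sqrt\gamma>0$. If convergence is required only along a sequence with $j^2s_{j-1}/s_j\to0$, the dimension is again $\nu(1-\gamma)$.

The most general later result I know is in [C2]. For a weight $w$, put $\Sigma_t=\int_1^t w^2\,dG$, and define the set of *steep points*
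$$D^w=\Big\{x:\lim_{t\to0}\Sigma_t^{-1}\int_1^t w(r)\,d\bar\theta_r(x)=\sqrt{2\nu}\Big\}.$$
Let $\bar c$ and $\underline c$ be the upper and lower limits of $\Sigma_t/\log(1/t)$. For a class of weights with $0<\underline c\le\bar c\le1$, Chen proves
$$\nu(1-2\bar c+\underline c)\le\dim D^w\le\nu(1-\bar c).\tag{1.1}$$

### New results

Let $\mathcal C=C[0,\infty)$, with its natural filtration $(\mathcal F_s)$. Let $P$ be the law of the stationary Ornstein–Uhlenbeck process with covariance $e^{-\beta|s-s'|}$.

Write $f\sim\tilde f$ if $s^m(f(s)-\tilde f(s))\to0$ as $s\to\infty$ for every $m$. Call $A\subset\mathcal C$ **stable** if $f\in A$ and $f\sim\tilde f$ imply $\tilde f\in A$. Define
$$\kappa(A)=\sup\Big\{\kappa\ge0:\ A\subset\limsup_n A_n\text{ for some }A_n\in\mathcal F_n\text{ with }P(A_n)=O(e^{-\kappa n})\Big\}.$$
This number involves only a one-dimensional diffusion.

We say that a random subset of $\mathbb R^\nu$ has **codimension** $\kappa\in[0,\infty]$ if almost surely:

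- when $\kappa>\nu$, it is empty;
- when $\kappa\le\nu$, its intersection with every ball has dimension $\nu-\kappa$.

**Theorem 1.** For every stable Borel set $A\subset\mathcal C$, the set $\mathcal E(A)=\{x:X^x\in A\}$ has codimension $\kappa(A)$.

For $a\in\mathbb R$, let $\lambda(a)$ be the lowest Dirichlet eigenvalue of $-\frac{d^2}{dz^2}+z\frac d{dz}$ on $(a,\infty)$, in $L^2$ of the standard Gaussian measure. Classically, $\lambda$ is a continuous increasing bijection from $\mathbb R$ to $(0,\infty)$. The ground state is the Hermite function $\mathrm{He}_{\lambda(a)}$, which grows polynomially at $+\infty$ and has largest zero $a$. Put $\lambda(-\infty)=0$.

**Theorem 2.**

**(a)** For $a\in[-\infty,\infty)$ and $\gamma\ge0$, the set
$$T(a,\gamma)=\Big\{x:\ \liminf_{s\to\infty}X^x(s)=a,\quad\limsup_{s\to\infty}X^x(s)/\sqrt{2\nu s}=\sqrt\gamma\Big\}$$
has codimension $\nu\gamma+\beta\lambda(a)$. When this number equals $\nu$, the set is still almost surely dense. The same statements hold for the set $T_\ge(a,\gamma)$ obtained by replacing both equalities by $\ge$.

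**(b)** Let $\gamma>0$, and let $0=s_0<s_1<\cdots\to\infty$ be any sequence. Then $\{x:X^x(s_j)/\sqrt{2\nu s_j}\to\sqrt\gamma\}$ has codimension $\nu\gamma\Lambda$, where
$$\Lambda=\limsup_{j\to\infty}\frac1{s_j}\sum_{i=1}^j s_i\tanh\frac{\beta(s_i-s_{i-1})}2 .$$

**(c)** Suppose that $\Sigma_t\to\infty$, and that the total variation of $s\mapsto w(e^{-s})\sqrt{G(e^{-s})}$ on $[0,T]$ is bounded by a polynomial in $T$. Then $D^w$ has codimension $\nu\bar c$.

Chen's dimension theorem is the case $T_\ge(-\infty,\gamma)$ of (a). Part (c) closes the gap in (1.1) for these weights. In (b), the sequence $s_j=b^j$ with $b>1$ gives $\Lambda=b/(b-1)$.

Part (a) also replaces the non-existence of perfect thick points by a sharp statement. Almost surely,
$$\max_x\ \liminf_{t\to0}\frac{\bar\theta_t(x)}{\sqrt{G(t)}}=a_\nu,\qquad\text{where }a_\nu\text{ is the largest zero of }\mathrm{He}_{2\nu/(\nu-2)}.$$
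For example, $a_3=3.324\ldots$, $a_4=\sqrt{3+\sqrt6}$ and $a_6=\sqrt3$.

We next go beyond dimension. A **gauge** is a positive, continuous, nondecreasing function $g$, defined for small $r>0$, with $g(0+)=0$ and $g(r)/r^\nu$ nonincreasing. Let $\mathcal H^g$ be the associated Hausdorff measure. For a nondecreasing function $\psi$ tending to infinity, put
$$F_\psi=\{x:X^x(s)>\psi(s)\text{ for arbitrarily large }s\},$$
$$J(g,\psi)=\int^\infty g\Big(\frac{e^{-s}}{\psi(s)^2}\Big)\,e^{\nu s}\,\psi(s)^{2\nu+1}e^{-\psi(s)^2/2}\,ds .$$

**Theorem 3.** For every such $g$ and $\psi$, almost surely, for every ball $B$,
$$\mathcal H^g(F_\psi\cap B)=\begin{cases}0&\text{if }J(g,\psi)<\infty,\\ \mathcal H^g(B)&\text{if }J(g,\psi)=\infty.\end{cases}$$
Moreover, $F_\psi$ is almost surely empty if $J(1,\psi)<\infty$, and almost surely dense otherwise.

**Corollary 4.** Let $0<\gamma\le1$.

**(a)** For every gauge $g$, almost surely, for every ball $B$,
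$$\mathcal H^g(T^\gamma\cap B)=\begin{cases}\infty&\text{if }\liminf_{r\to0}\log g(r)/\log r\le\nu(1-\gamma),\\0&\text{otherwise.}\end{cases}$$

**(b)** Let $\psi(s)^2=2\nu\gamma s+b\log s$ for large $s$, and let $g(r)=r^{\nu(1-\gamma)}(\log\frac1r)^\tau$, with $\tau<0$ if $\gamma=1$. Almost surely, $\mathcal H^g(F_\psi)$ is infinite if $b\le2\nu\gamma+2\tau+3$, and zero otherwise. For $\gamma=1$, almost surely, $F_\psi\ne\emptyset$ if and only if $b\le2\nu+3$.

### Related ideas

Potential-theoretic criteria for general target sets are known for tree-indexed processes; see Evans [E]. Our Frostman and second-moment argument follows that pattern. The obstacle here is that one sphere about $x$ passes through $y$, so the increments of the two processes remain dependent at arbitrarily small scales about $y$. Lemma 9 deals with this.

Eigenvalue formulas of the type in Theorem 2(a) originate with Brownian slow points [D, Pe]; see [KL] for recent work on slow points of other fields. The sets $F_\psi$ are analogues of Brownian fast points [OT, KPX]. Theorem 3 combines local estimates in the style of Pickands [Pi] with the mass transference principle of Beresnevich and Velani [BV].

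Constants $c,C>0$ may change from line to line. We write $\mathbb P$ and $\mathbb E$ for probability and expectation for the field.

## 2. Preliminaries

### The massless field

Let $W$ be an $\mathbb R^\nu$-valued white noise on $\mathbb R^\nu$. For $s\in\mathbb R$ put
$$Y(x,s)=Y^x(s)=\sqrt{\tfrac{\nu-2}{|S^{\nu-1}|}}\;e^{-\beta s}\int_{|z-x|>e^{-s}}\frac{z-x}{|z-x|^\nu}\cdot W(dz).\tag{2.1}$$
The integrand is a multiple of the gradient of $\max(|z-x|,e^{-s})^{2-\nu}$, which is the Newtonian potential of the uniform probability measure on the sphere. By Green's identity, $Y$ is therefore the normalized sphere average of the field with covariance kernel $|x-y|^{2-\nu}$.

Let $p=(x,s)$ and $q=(y,s')$, ordered so that $\sigma=s'-s\ge0$. Put $h=e^s(y-x)$ and $\delta(p,q)=\sigma+|h|$. With $d\omega$ the uniform probability measure on $S^{\nu-1}$,
$$\rho(p,q):=\mathbb E\,Y(p)Y(q)=e^{-\beta\sigma}\int\max(|h+e^{-\sigma}\omega|,1)^{-2\beta}\,d\omega .$$
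In particular, each $Y^x$ has law $P$. We claim that
$$c\min(\delta,1)\le1-\rho\le C\delta,\qquad 0<\rho\le Ce^{-\beta\sigma}(1+|h|)^{-2\beta}.\tag{2.2}$$

The maximum in the integrand lies between $(1+|h|)/3$ and $1+|h|$, which gives both upper bounds. If $\sigma\ge\min(|h|,1)/4$, the lower bound on $1-\rho$ follows from $\rho\le e^{-\beta\sigma}$. Otherwise, on the cap $\omega\cdot h\ge|h|/2$ we have
$$|h+e^{-\sigma}\omega|\ge|h|/2+1-\sigma\ge1+|h|/4,$$
and the lower bound follows again.

We use the following standard fact. Kolmogorov's criterion bounds the expectation in it, and the Borell–TIS inequality [AT] then gives the tail.

**(G)** Let $Z$ be a centered Gaussian field on a bounded Euclidean box, with $\mathbb EZ(p)^2\le K$ and $\mathbb E(Z(p)-Z(q))^2\le K|p-q|^{1/2}$. Then $Z$ has a continuous version, and $\mathbb P(\|Z\|_{C^{1/5}}>u)\le Ce^{-cu^2}$. The constants depend only on $K$ and on the dimension and size of the box.

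Apply (G), after rescaling space by $e^n$, to $O(e^{\nu n})$ overlapping boxes. By Borel–Cantelli, almost surely, for every bounded $D\subset\mathbb R^\nu$ and all large $n$,
$$|Y(p)|\le n,\qquad|Y(p)-Y(q)|\le n\,\delta(p,q)^{1/5}\tag{2.3}$$
whenever $p,q\in D\times[n-2,n]$ and $\delta(p,q)\le2$.

Let $R_n\in\mathcal F_n$ be the set of paths satisfying $|f|\le n$ and $|f(s)-f(s')|\le n|s-s'|^{1/5}$ on $[n-2,n]$. Put $\mathcal R=\liminf R_n$. Then $P(R_n^c)\le Ce^{-cn^2}$, and almost surely $Y^x\in\mathcal R$ for all $x$.

**Lemma 5.** The fields can be coupled so that almost surely $X^x(s)-Y^x(s)=O(e^{-s/9})$, locally uniformly in $x$.

*Proof.* Let $\theta'$ be independent of $\theta$, with spectral density $|\xi|^{-2}(1+|\xi|^2)^{-1}$. Then $\theta+\theta'$ has spectral density $|\xi|^{-2}$, so its normalized sphere average is a copy of $Y$. Let $Y'$ be the contribution of $\theta'$ to $Y$. Then
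$$X=(Y-Y')/\sqrt{1-\operatorname{Var}Y'}.$$
The squared modulus of the Fourier transform of the uniform probability measure on a sphere of radius $t=e^{-s}$ is at most $C\min(1,|t\xi|^{1-\nu})$. Hence
$$\operatorname{Var}Y'(x,s)\le Ct^{\nu-2}\int\min(1,|t\xi|^{1-\nu})\,|\xi|^{-5/2}\,d\xi=Ce^{-s/2}.$$
By independence, increments of $Y'$ have no larger variance than those of $Y$. For times in $[n-2,n]$, their variance is thus at most $C\min(\delta,e^{-n/2})\le Ce^{-n/4}\delta^{1/2}$. The argument for (2.3), applied to $e^{n/8}Y'$, gives $|Y'|\le ne^{-n/8}$ on $D\times[n-2,n]$ for large $n$. Together with (2.3), this proves the lemma. ∎

Thus $\mathcal E(A)=\{x:Y^x\in A\}$ for stable $A$.

### Two Gaussian lemmas

**Lemma 6.** Let $\mathcal G$ be a universally measurable subset of $C(\mathbb R^\nu\times[0,\infty))$. Suppose it is invariant under adding continuous functions that are $O(e^{-\beta s})$ uniformly in $x$. Then $\mathbb P(Y\in\mathcal G)\in\{0,1\}$.

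*Proof.* Apply Gram–Schmidt to the values of $Y$ on a countable dense set. This gives independent standard normals $\zeta_i$ generating $\sigma(Y)$. By (2.2), each function $e_i(p)=\mathbb E\,Y(p)\zeta_i$ is $O(e^{-\beta s})$. So our event equals $\{Y-\sum_{i\le N}\zeta_ie_i\in\mathcal G\}$, which is independent of $\zeta_1,\dots,\zeta_N$. Since $N$ is arbitrary, the event is independent of itself. ∎

**Lemma 7.** Let $(U,V)$ be a centered Gaussian vector, where $V$ has at most $N$ coordinates. Suppose every linear function of $U$ has correlation at most $\varrho$ with every linear function of $V$. Let $V'$ be a copy of $V$ independent of $U$. If $q>1$ and $q\varrho\le1/2$, then for every bounded measurable $F\ge0$,
$$\mathbb EF(U,V)\le e^{Nq\varrho^2}\,\|F\|_\infty^{1/q}\,\big(\mathbb EF(U,V')\big)^{1-1/q}.$$

*Proof.* In canonical correlation coordinates, the density $D$ of $(U,V)$ with respect to $(U,V')$ is a product of at most $N$ bivariate factors, with correlations $\varrho_i\in[0,\varrho]$. A Gaussian integral gives
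$$\mathbb E\,D(U,V')^q=\prod_i(1-\varrho_i^2)^{-(q-1)/2}\big(1-(q-1)^2\varrho_i^2\big)^{-1/2}\le e^{Nq^2\varrho^2}.$$
Now apply Hölder's inequality. ∎

## 3. Proof of Theorem 1

For $k\ge1$, define the innovation of a path on the block $[(k-1)^2,k^2]$ by
$$\Delta_kf(u)=f((k-1)^2+u)-e^{-\beta u}f((k-1)^2),\qquad0\le u\le2k-1.$$
The objects $f(0),\Delta_1f,\Delta_2f,\dots$ determine $f$, and they are independent under $P$. Also,
$$\|\Delta_kf-\Delta_k\tilde f\|_\infty=O(e^{-ck})\quad\Longrightarrow\quad f\sim\tilde f.\tag{3.1}$$
Indeed, $d_k=|f(k^2)-\tilde f(k^2)|$ satisfies $d_k\le e^{-\beta(2k-1)}d_{k-1}+O(e^{-ck})$. So $d_k$ decays exponentially, and $f(s)-\tilde f(s)=O(e^{-c'\sqrt s})$.

### 3.1 The upper bound

We construct paths $\hat Y^x\sim Y^x$ that have law exactly $P$ and whose initial segments are piecewise constant in $x$.

Let $\ell_k$ be the largest integer power of $2$ not exceeding $e^{-k^2-k}/\sqrt\nu$. Let $x_k$ be the center of the half-open dyadic cube of side $\ell_k$ containing $x$. Take a standard normal $\zeta$ independent of $W$. Define $\hat Y^x$ by $\hat Y^x(0)=\zeta$ and
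$$\Delta_k\hat Y^x=\Delta_k\big[Y^{x_k}(\,\cdot-e^{-k})\big].$$
By (2.1), this innovation depends only on the white noise in the shell
$$e^{-k^2+e^{-k}}<|z-x_k|\le e^{-(k-1)^2+e^{-k}}.$$
The inner radius of shell $k$ exceeds the outer radius of shell $k+1$ by at least $(1-e^{-1})e^{-k^2-k}$, whereas $|x_k-x_{k+1}|\le\frac12e^{-k^2-k}$. So each shell lies inside the hole of the previous one. The innovations are therefore independent, and by stationarity $\hat Y^x$ has law $P$.

For $s\le k^2$ we have $\delta((x,s),(x_k,s-e^{-k}))\le2e^{-k}$. By (2.3) and (3.1), almost surely $\hat Y^x\sim Y^x$ for every $x$.

Suppose $A\subset\limsup A_n$, with $A_n\in\mathcal F_n$ and $P(A_n)=O(e^{-\kappa n})$. The event $\{\hat Y^x\in A_n\}$ depends on $x$ only through its dyadic cube of side $\ell_{\lceil\sqrt n\rceil}=e^{-n+O(\sqrt n)}$. Select this cube at stage $n$ if the event occurs. By stability, every point of $\mathcal E(A)$ lies in a selected cube at infinitely many stages.

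Within a unit cube, the expected sum of the $\alpha$-th powers of the selected side lengths is at most
$$C\sum_ne^{(\nu-\alpha-\kappa)n+O(\sqrt n)}.$$
If $\kappa\le\nu$, this gives $\dim\mathcal E(A)\le\nu-\kappa$. If $\kappa>\nu$, take $\alpha=0$. Then only finitely many selections occur in each unit cube, so $\mathcal E(A)=\emptyset$.

### 3.2 Coding paths

Let $N_k=\lceil e^k\rceil$. Let $\xi_k(f)\in\mathbb R^{N_k}$ list the values of $\Delta_kf$ at the points $i(2k-1)/N_k$, $1\le i\le N_k$.

Partition $[-2k^2,2k^2]^{N_k}$ into finitely many cubes of side at most $e^{-k}$, and add its complement as one further cell. Let $\Omega_k$ be this finite set of cells, and let $\Omega=\prod_k\Omega_k$. Define the Borel map $\pi:\mathcal C\to\Omega$ by letting $\pi_k(f)$ be the cell containing $\xi_k(f)$. Then
$$f,\tilde f\in\mathcal R\ \text{ and }\ \xi_k(\tilde f)\in\overline{\pi_k(f)}\text{ for all }k\quad\Longrightarrow\quad f\sim\tilde f.\tag{3.2}$$
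Indeed, $\pi_k(f)$ is a small cube for large $k$. The innovations therefore differ by at most $e^{-k}+Ck^2(ke^{-k})^{1/5}$, and (3.1) applies.

For a finite word $\mathbf w$, let $[\mathbf w]\subset\Omega$ be its cylinder, and put $p(\mathbf w)=P(\pi^{-1}[\mathbf w])>0$. This is the product of the probabilities of its cells.

Each coordinate of $\xi_k$ has variance at most $1$, and conditional variance at least $ce^{-k}$ given the earlier coordinates. So a small cell has probability at most $(Ce^{-k/2})^{N_k}$, and the outer cell has probability at most $2N_ke^{-2k^4}$. Both are at most $e^{-k^2}$ for large $k$. Hence
$$p(\mathbf w)\le Ce^{-|\mathbf w|^3/3}.\tag{3.3}$$

**Lemma 8.** If $\kappa>\kappa(A)$, there are a compact set $K\subset\pi(A\cap\mathcal R)$ and a probability measure $m$ on $K$ such that $m[\mathbf w]\le Ce^{\kappa|\mathbf w|^2}p(\mathbf w)$ for all words $\mathbf w$.

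*Proof.* Call $e^{\kappa|\mathbf w|^2}p(\mathbf w)$ the cost of $\mathbf w$. Costs are positive, and by (3.3) they tend to zero uniformly as $|\mathbf w|\to\infty$. Define the distance between distinct points of $\Omega$ to be the least cost of a common prefix. This is an ultrametric inducing the product topology, and the diameter of $[\mathbf w]$ is at most the cost of $\mathbf w$.

The set $S=\pi(A\cap\mathcal R)$ is analytic. Suppose that $\mathcal H^1(S)=0$ in this metric. Any set with at least two points lies in a cylinder whose cost equals the diameter of the set. A singleton lies in cylinders of arbitrarily small cost. So for each $i\ge1$, the set $S$ has a cover by cylinders of total cost at most $2^{-i}$.

Pool the words of these covers into a family $\mathcal W$. Its total cost is at most $1$, and each point of $S$ has arbitrarily long prefixes in $\mathcal W$. Put
$$A_n=R_n^c\ \cup\bigcup_{\mathbf w\in\mathcal W,\ |\mathbf w|^2=n}\pi^{-1}[\mathbf w].$$
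Then $A_n\in\mathcal F_n$, $P(A_n)=O(e^{-\kappa n})$ and $A\subset\limsup A_n$. This contradicts $\kappa>\kappa(A)$.

Thus $\mathcal H^1(S)>0$. We now use Howroyd's form of Frostman's lemma ([H]; see also [M, Chapter 8]). It states that an analytic subset of a compact metric space with positive $\mathcal H^1$-measure contains a compact set carrying a nonzero finite measure $m$, with $m(E)\le\operatorname{diam}E$ for all sets $E$ of sufficiently small diameter. Normalize $m$, and enlarge $C$ to cover the finitely many short words. ∎

### 3.3 The two-point estimate

Let $m$ be a probability measure on $\Omega$ such that
$$m[\mathbf w]\le B_{|\mathbf w|}\,p(\mathbf w),\qquad\text{where }B_k\text{ is nondecreasing and }1\le B_k\le Ce^{\nu k^2}.\tag{3.4}$$
Put $M_j(x)=m[\mathbf w]/p(\mathbf w)$, where $\mathbf w$ is the prefix of $\pi(Y^x)$ of length $j$. Then $\mathbb EM_j(x)=1$ and $M_j(x)\le B_j$.

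**Lemma 9.** If $k\ge0$ and $e^{-(k+1)^2}<|x-y|\le e^{-k^2}$, then $\mathbb EM_j(x)M_j(y)\le CB_{k+2}$ for all $j$. The constant does not depend on $j,k,x,y$.

*Proof.* Put $a_j=\mathbb EM_j(x)M_j(y)$. We always have $a_j\le B_j$.

Let $j\ge k+3$, $d=|x-y|$ and $r=e^{-(j-1)^2}$. Then $r/d\le e^{3-2j}<1/4$. Set
$$U=\big(\xi_i(Y^x),\xi_i(Y^y)\big)_{i<j},\qquad V=\big(\xi_j(Y^x),\xi_j(Y^y)\big).$$

By (2.1), a linear function of $V$ is a white-noise integral over $B(x,r)\cup B(y,r)$. A linear function of $U$ has the form $\int(F_x+F_y)\cdot dW$. Here $F_x(z)=\phi(|z-x|)(z-x)$ is a radial vector field about $x$ that vanishes on $B(x,r)$, and $F_y$ is a field of the same kind about $y$.

Let $S=\{z:d/2\le|z-x|\le3d/2\}$. The ball $B(y,r)$ lies in $S$, and it occupies a fraction at most $C(r/d)^{\nu-1}$ of any sphere about $x$. Therefore
$$\int_{B(y,r)}|F_x+F_y|^2=\int_{B(y,r)}|F_x|^2\le C(r/d)^{\nu-1}\int_S|F_x|^2.$$

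We must rule out cancellation between $F_x$ and $F_y$. Consider the points $z\in S$ at which the angle between $z-x$ and $y-x$ lies in $[\pi/3,2\pi/3]$. They form a fixed fraction of each sphere about $x$ in $S$. By the law of sines, the angle between $z-x$ and $z-y$ has sine at least $\sqrt3/5>1/3$ at these points. Projecting orthogonally to $z-y$ gives $|F_x+F_y|\ge|F_x|/3$ there. Since $|F_x|$ is radial,
$$\int_S|F_x|^2\le C\int_{\mathbb R^\nu}|F_x+F_y|^2 .$$

The same estimates hold with $x$ and $y$ exchanged. By Cauchy–Schwarz, the correlation hypothesis of Lemma 7 holds with
$$\varrho=C(r/d)^{(\nu-1)/2}\le Ce^{-2j}.$$

The two halves of $V$ are independent, because the two balls are disjoint. So if $V$ is replaced by a copy independent of $U$, additivity of $m$ shows that the expectation of $M_j(x)M_j(y)$ becomes $a_{j-1}$.

Apply Lemma 7 with $q=j^4$. This is allowed for $j\ge j_0$, where $j_0$ depends only on $\nu$. For $j\ge\max(k+3,j_0)$ we get
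$$a_j\le\exp(CN_jj^4e^{-4j})\,B_j^{2/j^4}\,a_{j-1}^{1-1/j^4}\le e^{C/j^2}\max(a_{j-1},1).$$
Iterate, starting from the bound $a_j\le B_j$ at $j=\max(k+2,j_0)$. ∎

### 3.4 The lower bound

**Proposition 10.** Let $A$ be a stable Borel set. Let $m$ satisfy (3.4) and be carried by a compact set $K\subset\pi(A\cap\mathcal R)$. Suppose $\alpha\ge0$ and
$$\sum_kB_{k+2}\,e^{\alpha(k+1)^2-\nu k^2}<\infty.\tag{3.5}$$
Then almost surely, for every ball $B$, the set $\mathcal E(A)\cap B$ is nonempty and has dimension at least $\alpha$.

*Proof.* Fix a closed cube $D$ of diameter at most $1$, and let $\mu_j=M_j(x)\,dx$ on $D$. Its expected mass is $|D|$. By Lemma 9 and (3.5), its expected $\alpha$-energy
$$\mathbb E\iint|x-y|^{-\alpha}\,d\mu_j(x)\,d\mu_j(y)$$
is bounded in $j$. The energy dominates the squared mass.

By the Paley–Zygmund and Markov inequalities, there are $c,C$ such that, for each $j$, with probability at least $c$ the mass is at least $|D|/2$ and the energy is at most $C$. With probability at least $c$ this happens for infinitely many $j$. On that event, a subsequence converges weakly to a nonzero measure $\mu$ of finite $\alpha$-energy.

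The sets
$$D_j=\{x\in D:\text{ some }\omega\in K\text{ has }\xi_i(Y^x)\in\overline{\omega_i}\text{ for all }i\le j\}$$
are closed and decreasing, and $D_j$ carries $\mu_j$. So $\bigcap_jD_j$ carries $\mu$.

For $x$ in this intersection, compactness of $K$ gives a single $\omega\in K$ with $\xi_i(Y^x)\in\overline{\omega_i}$ for all $i$. Write $\omega=\pi(f)$ with $f\in A\cap\mathcal R$. By (3.2), $Y^x\sim f$, so $x\in\mathcal E(A)$.

Thus, with positive probability, $\mathcal E(A)\cap D$ carries a probability measure of finite $\alpha$-energy. This event is analytic, being the projection of a Borel set of pairs (field, measure). By stability and Lemma 6, it has probability one. Take all rational cubes $D$ and apply the energy criterion for dimension. ∎

If $\kappa(A)<\kappa<\nu$, Lemma 8 gives (3.4) with $B_k=Ce^{\kappa k^2}$. Then (3.5) holds for every $0\le\alpha<\nu-\kappa$. Together with §3.1, this proves Theorem 1. ∎

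## 4. Proof of Theorem 2

### 4.1 Changes of measure

**Lemma 11.** Let $A$ be Borel. Let $\mu$ be a probability measure with $\mu(A)=1$ that has density $L_n$ with respect to $P$ on $\mathcal F_n$.

1. If $\kappa\ge0$ and $\limsup n^{-1}\log L_n\le\kappa$ holds $\mu$-almost surely, then $\kappa(A)\le\kappa$.
2. If $A$ is stable and $\mu$-almost surely $\log L_n\le\nu n-n^{2/3}$ for all large $n$, then $\mathcal E(A)$ is almost surely dense.

*Proof.* Suppose $b_n>0$ and $L_n\le b_n$ eventually, $\mu$-almost surely. For large $C$, the restriction $\mu'$ of $\mu$ to $\{L_n\le Cb_n\text{ for all }n\}$ is nonzero. It satisfies $\mu'\le Cb_nP$ on $\mathcal F_n$.

For (1), take $b_n=e^{(\kappa+\varepsilon)n}$. If $A_n\in\mathcal F_n$ and $P(A_n)=O(e^{-(\kappa+2\varepsilon)n})$, then $\mu'(\limsup A_n)=0$. So $\limsup A_n$ cannot contain $A$.

For (2), take $b_n=e^{\nu n-n^{2/3}}$. By Borel–Cantelli, $\mu'$ is carried by $A\cap\mathcal R$. By inner regularity, $\pi_*\mu'$ charges a compact subset $K$ of the analytic set $\pi(A\cap\mathcal R)$. Its normalized restriction to $K$ satisfies (3.4) with $B_k=Ce^{\nu k^2-k^{4/3}}$. Then (3.5) holds with $\alpha=0$, and Proposition 10 applies. ∎

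For $\eta$ of locally bounded variation, define
$$h_\eta(s)=2\beta\int_0^se^{-\beta(s-r)}\eta(r)\,dr,\qquad I_T(\eta,f)=\int_0^T\eta\,(df+\beta f\,ds),$$
$$V_T(\eta)=I_T(\eta,h_\eta)=2\beta\int_0^T\eta^2\,ds .$$
Under $P$, the process $I_T(\eta,\cdot)$ is a Brownian motion run with clock $V_T(\eta)$.

Suppose the law of a process $Z$ has density $q_T$ with respect to $P$ on $\mathcal F_T$. By the Cameron–Martin formula, the law of $Z+h_\eta$ has a density $L_T$ satisfying
$$\log L_T(Z+h_\eta)=\log q_T(Z)+I_T(\eta,Z)+\tfrac12V_T(\eta).\tag{4.1}$$

**Lemma 12.** Suppose $V_T=V_T(\eta)\to\infty$, and put $\bar v=\limsup V_T/(2T)$. Choose $T_j\to\infty$ realizing this upper limit. Let $A$ be a Borel set such that

- $Z+h_\eta\in A$ for $P$-almost every $Z$;
- $I_{T_j}(\eta,f)/V_{T_j}\to1$ for every $f\in A$.

Then $\kappa(A)=\bar v$.

*Proof.* By (4.1) and the Brownian law of large numbers, $\log L_n(Z+h_\eta)=(\frac12+o(1))V_n$. Lemma 11 gives $\kappa(A)\le\bar v$.

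Conversely, we may assume that the integers $\lceil T_j\rceil$ are distinct. Every $f\in A$ eventually lies in the events $\{I_{T_j}\ge(1-\varepsilon)V_{T_j}\}\in\mathcal F_{\lceil T_j\rceil}$. These have probability at most $\exp(-(1-\varepsilon)^2V_{T_j}/2)$, so $\kappa(A)\ge(1-\varepsilon)^2\bar v$. ∎

### 4.2 Part (c)

Put $v(s)=\sqrt{G(e^{-s})}$. The Bessel Wronskian identity gives
$$-tG'(t)/G(t)=1/(I_\beta(t)K_\beta(t))=2\beta+O(t).$$
Hence $v'/v=\beta+O(e^{-s})$.

Let $\eta(s)=\sqrt{2\nu}\,w(e^{-s})v(s)$ and $t=e^{-T}$. Since $\eta$ and $X^x$ grow at most polynomially,
$$\sqrt{2\nu}\int_1^tw(r)\,d\bar\theta_r(x)=I_T(\eta,X^x)+O(1),\qquad2\nu\Sigma_t=V_T(\eta)+O(1).$$
So $D^w=\mathcal E(A)$ for the Borel set $A=\{f:I_T(\eta,f)/V_T(\eta)\to1\}$.

If $f\sim\tilde f$, integration by parts and the variation bound give $I_T(\eta,f-\tilde f)=O(1)$. Thus $A$ is stable. Lemma 12 gives $\kappa(A)=\nu\bar c$, and Theorem 1 applies.

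### 4.3 Part (b)

Let $u(s)=\sqrt{2\nu\gamma s}$ and $\rho_j=e^{-\beta(s_j-s_{j-1})}$. Define
$$c_j=\frac{u(s_j)-\rho_ju(s_{j-1})}{1-\rho_j^2},\qquad\eta(s)=c_je^{-\beta(s_j-s)}\quad\text{for }s_{j-1}<s\le s_j.\tag{4.2}$$

The function $h=h_\eta$ agrees with $u$ at the nodes $s_j$, and solves $h''=\beta^2h$ between them. Since $u''\le\beta^2u$, the maximum principle gives $0\le h\le u$. So at each node the jump of $h'$ is nonpositive, and so is that of $\eta=(h'+\beta h)/(2\beta)$. That is, $c_i\ge\rho_{i+1}c_{i+1}$.

Between nodes we have $\eta\,(df+\beta f\,ds)=d(\eta f)$. Hence
$$I_{s_j}(\eta,f)=-c_1\rho_1f(0)+\sum_{1\le i<j}(c_i-\rho_{i+1}c_{i+1})f(s_i)+c_jf(s_j).\tag{4.3}$$

Using $ye^{-y}\le1-e^{-y}$, we get
$$0\le\rho_i\big(u(s_i)-u(s_{i-1})\big)\le\rho_iu(s_i)\frac{s_i-s_{i-1}}{s_i}\le\frac{(1-\rho_i)u(s_i)}{\beta s_i}.$$
So $c_i=(1+O(1/s_i))\,u(s_i)/(1+\rho_i)$, and
$$V_{s_j}=\sum_{i=1}^jc_i^2(1-\rho_i^2)=2\nu\gamma\sum_{i=1}^j\big(s_i+O(1)\big)\tanh\frac{\beta(s_i-s_{i-1})}2.\tag{4.4}$$
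This tends to infinity. Since $V_T$ is convex between nodes, $\limsup V_T/(2T)$ is realized along a subsequence of the nodes, and it equals $\nu\gamma\Lambda$.

The set $A=\{f:f(s_j)/u(s_j)\to1\}$ is stable and Borel. It contains $Z+h$ for $P$-almost every $Z$, because $Z(s)=o(\sqrt s)$. The coefficients of $f(s_i)$, $i\ge1$, in (4.3) are nonnegative, and (4.3) evaluated at $h$ equals $V_{s_j}$. Therefore $I_{s_j}(\eta,f)/V_{s_j}\to1$ for every $f\in A$. Lemma 12 and Theorem 1 prove (b).

### 4.4 Part (a)

Let $A\subset A_\ge$ be the stable Borel sets defining $T(a,\gamma)$ and $T_\ge(a,\gamma)$. Put $\kappa_0=\nu\gamma+\beta\lambda(a)$. Since $\kappa(A_\ge)\le\kappa(A)$, the codimension statements follow from the next two inequalities.

**The inequality $\kappa(A_\ge)\ge\kappa_0$.** Take $a'<a$, $0<\gamma'<\gamma$ and a small $\varepsilon>0$. Put $n'=(1-\varepsilon)n$ and
$$A_n=\{f>a'\text{ on }[\varepsilon n,n']\}\cap\Big\{\max_{[n-1,n]}f>\sqrt{2\nu\gamma'n}\Big\}.$$
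Omit the first condition if $a=-\infty$, and the second if $\gamma=0$. Then $A_\ge\subset\limsup A_n$.

The generator of $P$ is $\beta(\frac{d^2}{dz^2}-z\frac d{dz})$. By the spectral theorem, the first event has probability at most $e^{-\beta\lambda(a')(1-2\varepsilon)n}$.

Outside an event of probability at most $2e^{-n^2/2}$, we have $|f(n')|\le n$. For large $n$, the second event then forces $f(s)-e^{-\beta(s-n')}f(n')$ to exceed $\sqrt{2\nu\gamma'n}-1$ somewhere in $[n-1,n]$. This process is independent of $\mathcal F_{n'}$. It has variance at most $1$ and bounded expected maximum on that interval. By Borell–TIS, the exceedance has probability at most $e^{-\nu\gamma'n+o(n)}$.

Multiply the two bounds, and let $a'\uparrow a$, $\gamma'\uparrow\gamma$ and $\varepsilon\downarrow0$.

**The inequality $\kappa(A)\le\kappa_0$.** Let $\mathcal N$ be the standard Gaussian measure. For finite $a$, let $\varphi$ be the positive ground state on $(a,\infty)$, normalized in $L^2(\mathcal N)$. Let $Z$ be the associated Doob transform, whose law has densities
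$$q_T(f)=e^{\beta\lambda(a)T}\varphi(f(0))\,\varphi(f(T))\,\mathbf 1\{f>a\text{ on }[0,T]\}.$$
It is a stationary ergodic diffusion on $(a,\infty)$ with marginal law $\varphi^2\,d\mathcal N$.

By the eigenvalue equation, $e^{-z^2/2}\varphi'(z)$ is strictly decreasing. It tends to zero at infinity, so $\varphi'>0$. Gaussian integration by parts gives
$$\bar z:=\mathbb EZ(0)=2\int_a^\infty\varphi\varphi'\,d\mathcal N>0 .$$

For $a=-\infty$, let $Z$ have law $P$, so that $q_T=1$ and $\bar z=0$. In both cases $q_1\in L^2(P)$, so $\max_{[0,1]}|Z|$ has Gaussian tails. By stationarity, $\max_{[0,T]}|Z|=O(\log T)$ almost surely.

Take $\eta$ from (4.2) with $s_j=2^{2^j}$ for $j\ge1$; thus $\eta=0$ if $\gamma=0$. Put $\chi(s)=(1+s)^{-1/4}$, and let $\mu$ be the law of
$$f=Z+h_\eta-h_\chi.$$
The small downward shift $h_\chi$ is included for the boundary case $\kappa_0=\nu$.

We first check that $\mu(A)=1$. We have $h_\chi\to0$, and $0\le h_\eta\le u$ with $h_\eta=u$ at the nodes. Hence $\limsup f(s)/\sqrt{2\nu s}=\sqrt\gamma$ and $\liminf f\ge a$. On the intervals $[2s_{j-1},s_j/2]$, the function $h_\eta$ tends to zero uniformly. The lengths of these intervals tend to infinity, so by stationarity and ergodicity the minimum of $Z$ over them tends to $a$ in probability. Thus $\liminf f=a$ almost surely.

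Next we estimate the terms of (4.1). By (4.4), $V_{s_j}(\eta)\le2\nu\gamma s_j+C\sqrt{s_j}$. Convexity between nodes extends this bound to all $T$. Since $\eta,\chi\ge0$,
$$V_T(\eta-\chi)\le V_T(\eta)+V_T(\chi)\le2\nu\gamma T+C\sqrt T.$$

We have $\eta(T)+\sum_{i:\,s_i\le T}c_i=O(\sqrt T)$. Integrating $d(\eta Z)$ between nodes therefore gives $I_T(\eta,Z)=O(\sqrt T\log T)$. Integration by parts and the ergodic theorem give
$$I_T(\chi,Z)=O(\log T)+\beta\int_0^T\chi Z\,ds=\big(\tfrac43\beta\bar z+o(1)\big)T^{3/4}.$$
Finally, $\log q_T(Z)\le\beta\lambda(a)T+O(\log T)$. Hence, $\mu$-almost surely,
$$\log L_T\le\kappa_0T-\big(\tfrac43\beta\bar z+o(1)\big)T^{3/4}.\tag{4.5}$$
Lemma 11(1) gives $\kappa(A)\le\kappa_0$.

**The case $\kappa_0=\nu$.** For finite $a$, density follows from (4.5) and Lemma 11(2).

It remains to treat $(a,\gamma)=(-\infty,1)$. Theorem 3, proved independently below, shows that $F_\psi$ is dense for $\psi(s)=\sqrt{2\nu s}$. Almost surely, $T_\ge(a',1)$ and $T_\ge(-\infty,\gamma')$ are empty for all rational $a'$ and all rational $\gamma'>1$. Hence $F_\psi\subset T(-\infty,1)$. ∎

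## 5. Proofs of Theorem 3 and Corollary 4

Let $\Psi(u)$ be the probability that a standard normal variable exceeds $u$.

### 5.1 One-point and two-point estimates

**Lemma 13.** Fix $K$, and let $u$ be large. Let $D\ni p$ be a compact set with $\delta(p,q)\le Ku^{-2}$ for all $q\in D$. Then, with constants depending only on $K$ and $\nu$,
$$\mathbb P\big(\max_DY>u-1/u\big)\le C\Psi(u),\qquad\mathbb P\big(\min_DY>u+1/u\big)\ge c\Psi(u).$$

*Proof.* Write $Y(q)=\rho(p,q)Y(p)+R(q)$, where $R$ is independent of $Y(p)$. By (2.2), $1-Cu^{-2}\le\rho(p,q)\le1$ on $D$. If $p=(x,s)$, apply (G) to $uR$ in the coordinates $u^2(e^s(y-x),s'-s)$. It shows that $H=u\max_D|R|$ has Gaussian tails, uniformly in $u$.

On $\{1+H\le u^2/2\}$, the first event implies $Y(p)>u-(1+H)/u$. Also, $\Psi(u-y/u)\le Ce^y\Psi(u)$ for $0\le y\le u^2/2$. So the first probability is at most $C\Psi(u)\,\mathbb Ee^{1+H}+Ce^{-cu^4}\le C\Psi(u)$.

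Choose $C_1$ with $\mathbb P(H\le C_1)\ge1/2$. For a suitable $C_2$, the second event contains $\{H\le C_1,\ Y(p)>u+C_2/u\}$. This has probability at least $c\Psi(u)$. ∎

**Lemma 14.** Let $\zeta,\zeta'$ be jointly Gaussian standard normals with correlation $\rho\ge0$, and let $2\le u\le v$. Then
$$\mathbb P(\zeta>u,\ \zeta'>v)\le\Psi(u)\,e^{-v^2(1-\rho)/16}.$$
If $\rho v^2\le1$, this probability is also at most $C\Psi(u)\Psi(v)$.

*Proof.* We use $\Psi(y)\le\Psi(u)e^{-(y^2-u^2)/2}$ for $y\ge u$. If $v\ge2u$, bound the probability by $\Psi(v)\le\Psi(u)e^{-3v^2/8}$. If $v\le2u$, bound it by
$$\mathbb P(\zeta+\zeta'>2u)=\Psi\big(u\sqrt{2/(1+\rho)}\big)\le\Psi(u)e^{-u^2(1-\rho)/4}.$$
For the last assertion, apply Lemma 7 with $q=v^2/2$, and note that $\Psi(v)^{-4/v^2}$ is bounded. ∎

### 5.2 Reduction to a series

Let $g$ be a gauge or the constant $1$, and put
$$\Phi(s,u)=g(e^{-s}u^{-2})\,e^{\nu s}u^{2\nu+1}e^{-u^2/2}.$$
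For large $u$, this function decreases in $u$. It changes by a bounded factor when $s$ changes by at most $1$.

Replacing $\psi(s)$ by $\min(\psi(s),2s)$ does not change $F_\psi$, by (2.3) and Lemma 5. It does not affect convergence of $J$ either, because $\Phi(s,2s)$ is integrable. So we assume $\psi(s)\le2s$.

Below, $n$ ranges over sufficiently large integers. Put
$$u_n=\psi(n),\qquad r_n=e^{-n}u_n^{-2},\qquad J_n=g(r_n)\,r_n^{-\nu}u_n^2\,\Psi(u_n)\asymp\Phi(n,u_n).$$
On $[n,n+1]$ we have $cJ_{n+1}\le\Phi(s,\psi(s))\le CJ_n$. So $J(g,\psi)$ is finite exactly when $\sum J_n$ is. Note also that the error in Lemma 5 is $o(1/u_n)$ at times $n+O(1)$.

### 5.3 Convergence

Cover $[0,1]^\nu\times[n,n+1]$ by $O(r_n^{-\nu}u_n^2)$ boxes with spatial side $r_n$ and time length $u_n^{-2}$. Select a box if $Y$ exceeds $u_n-1/u_n$ somewhere in it. By Lemma 5, each point of $F_\psi\cap[0,1]^\nu$ lies in the spatial projection of a selected box for infinitely many $n$.

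By Lemma 13, the expected sum of $g(\sqrt\nu\,r_n)$ over all selected boxes is at most $C\sum J_n$. If this is finite and $g$ is a gauge, then $\mathcal H^g(F_\psi\cap[0,1]^\nu)=0$ almost surely. If it is finite and $g=1$, only finitely many boxes are selected, so the intersection is empty. Translation invariance finishes this case.

### 5.4 Divergence

We use the following theorem [BV, Theorem 2].

**Mass transference principle.** Let $g$ be a gauge, and let $B(x_i,t_i)$ be a sequence of balls in $\mathbb R^\nu$ with $t_i\to0$. If $\limsup_iB(x_i,g(t_i)^{1/\nu})$ has full Lebesgue measure, then $\mathcal H^g(B\cap\limsup_iB(x_i,t_i))=\mathcal H^g(B)$ for every ball $B$.

Suppose $g$ is a gauge and $\sum J_n=\infty$. After multiplying $g$ by a constant, we may assume $r_n^*:=g(r_n)^{1/\nu}\ge\nu r_n$. Let
$$\Gamma_n=r_n\mathbb Z^\nu\times\big(u_n^{-2}\mathbb Z\cap(n-1,n]\big).$$
For $p=(x,s)\in\Gamma_n$, put
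$$H_p=u_n\Big(\min_{|y-x|\le r_n}Y(y,s)-u_n\Big),\qquad E_p=\{H_p>1\}.$$
Then $E_p\subset\{Y(p)>u_n\}$, and Lemma 13 gives $\mathbb P(E_p)\asymp\Psi(u_n)$.

Fix $z\in\mathbb R^\nu$, and let $\Gamma_n(z)=\{(x,s)\in\Gamma_n:|x-z|<r_n^*\}$. Put
$$S_N=\sum_{n\le N}\ \sum_{p\in\Gamma_n(z)}\mathbf 1_{E_p}.$$
The size of $\Gamma_n(z)$ is comparable to $(r_n^*/r_n)^\nu u_n^2$. So $\mathbb ES_N\asymp\sum_{n\le N}J_n\to\infty$.

Fix $p=(x,s)\in\Gamma_n$. Call $q=(y,s')\in\Gamma_m$, with $m\ge n$, *near* if $\rho(p,q)u_m^2>1$. If $q$ is not near, Lemma 14 gives $\mathbb P(E_p\cap E_q)\le C\,\mathbb P(E_p)\mathbb P(E_q)$. For the near points, Lemma 14 and (2.2) give
$$\sum_{q\text{ near}}\mathbb P(E_p\cap E_q)\le\Psi(u_n)\sum_{m\ge n}\ \sum_{q\in\Gamma_m\text{ near}}e^{-cu_m^2\min(\delta(p,q),1)}.$$
The double sum is bounded uniformly in $p$, as we check in two parts.

*Terms with $\delta(p,q)\le1$.* Here $m\le n+1$, and
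$$u_m^2\,\delta(p,q)\ge c\big(u_m^2|s-s'|+|x-y|/r_m\big).$$
So these terms are dominated by two exponentially decaying sums over a lattice of unit spacing.

*Terms with $\delta(p,q)>1$.* By (2.2) and $\beta\ge1/2$, nearness forces $e^{m-n}\le Cu_m^4$ and $e^n|x-y|\le Cu_m^2$. Thus $\Gamma_m$ has at most $Cu_m^{8\nu+2}$ near points. If it has any, these terms contribute at most
$$Cu_m^{8\nu+2}e^{-cu_m^2}\le Cu_m^{-4}\le Ce^{-(m-n)},$$
which is summable over $m\ge n$.

It follows that $\mathbb ES_N^2\le C(\mathbb ES_N)^2+C\,\mathbb ES_N$. By Paley–Zygmund, $S_N\to\infty$ with positive probability. So the event
$$\Big\{\limsup_{n\to\infty}\ \max_{p\in\Gamma_n(z)}H_p\ge1\Big\}$$
has positive probability. Since $u_n\le2n$, Lemma 6 applies, and the event has probability one.

Call $p=(x,s)\in\Gamma_n$ *good* if $H_p>1/2$ and $|x|\le n$. Each level has finitely many good points. By Fubini's theorem, almost surely, Lebesgue-almost every $z$ lies in $B(x,r_n^*)$ for infinitely many good points.

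By mass transference, the limsup of the corresponding balls $B(x,r_n)$ meets every ball $B$ in a set of $\mathcal H^g$-measure $\mathcal H^g(B)$. For a good point $(x,s)\in\Gamma_n$ and $y\in B(x,r_n)$, we have
$$Y(y,s)>\psi(s)+1/(2u_n).$$
By Lemma 5, this limsup set is contained in $F_\psi$. This proves the divergence case for gauges.

Finally, suppose $J(1,\psi)=\infty$. Choose $\varepsilon_n\downarrow0$ with $\sum\varepsilon_nr_n^{-\nu}u_n^2\Psi(u_n)=\infty$. Then $g(r)=\sup_n\varepsilon_n\min(1,r/r_n)$ is a gauge with $J(g,\psi)=\infty$. So $F_\psi$ meets every ball. This proves Theorem 3. ∎

### 5.5 Proof of Corollary 4

**(a)** If the lower limit exceeds $\nu(1-\gamma)$, then $g(r)\le r^\alpha$ near zero for some $\alpha>\nu(1-\gamma)=\dim T^\gamma$. So the measure is zero.

Otherwise, choose $s_j$ with $s_{j+1}\ge s_j+1$, and $\varepsilon_j\downarrow0$ with $\varepsilon_1<\nu\gamma$, such that
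$$g(e^{-s_j})\ge e^{-(\nu(1-\gamma)+\varepsilon_j)s_j}.$$
Then $g(r)/r^\nu\to\infty$ as $r\to0$, so $\mathcal H^g(B)=\infty$.

Define $\psi(s)^2=2(\nu\gamma-\varepsilon_j)s$ on $(s_{j-1},s_j]$. This $\psi$ is nondecreasing, and $F_\psi\subset T^\gamma$. The inequality $g(r/u^2)\ge u^{-2\nu}g(r)$, valid for $u\ge1$, gives $\Phi(s_j,\psi(s_j))\ge1$ for large $j$. Thus the integrand of $J$ is bounded below by a positive constant on the intervals $[s_j-1,s_j]$. So $J(g,\psi)=\infty$, and Theorem 3 applies.

**(b)** The integrand of $J(g,\psi)$ is comparable to $s^{\nu\gamma+\tau+(1-b)/2}$. For $\gamma=1$, the integrand of $J(1,\psi)$ is comparable to $s^{\nu+(1-b)/2}$. Apply Theorem 3. ∎
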